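# Persistent Oscillations and Their Onset in the Nonreciprocal Ising Model on the Bethe Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nonreciprocal Ising model with Glauber dynamics can oscillate for all time on the Bethe lattice of any coordination number $z\ge3$, and for exponentially long times on random regular graphs. No closure approximation is used. At weak coupling near the Ising critical point, the magnetizations of any number of coupled lattices follow a cubic amplitude equation, with an error bound that is uniform in the starting time. For two lattices with cross-couplings $\pm K$, the oscillatory window is $0<q_s-1/(z-1)<2\sqrt2\,zK/(z-1)^2$ up to $o(K)$, where $q_s$ is the local order of the disordered state. The pair approximation therefore locates the onset correctly to this order. However, it overestimates the frequency by a factor that does not tend to one as $K\to0$.

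## I. Introduction

Two Ising ferromagnets can chase each other when one favors agreement and the other disagreement. Mean-field theory gives a Hopf bifurcation to oscillations, which end in a saddle-node-infinite-period (SNIPER) bifurcation [2,3]. At finite connectivity, fluctuations can change this picture. Simulations indicate that the oscillations survive in three dimensions but not in two, and that droplets destroy static order for antisymmetric couplings [2].

Blom, Thiele and Godec [1] included nearest-neighbor correlations through the Bethe-Guggenheim (BG) pair approximation. They found that oscillations begin when the local order reaches $q_{\rm crit}=1/(z-1)$, located the SNIPER line numerically, and left the case of more than two lattices open. Later work examines pair correlations and network geometry [4] and field equations for the onset [5]. Pair closures are exact for equilibrium states on a tree, but their dynamical error is uncontrolled. Already for one lattice, successive closures give slightly different relaxation times [6].

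Here we analyze the exact dynamics at weak nonreciprocity, for every $z\ge3$. We prove that oscillations persist, find both ends of their window in closed form, and identify their frequency.

The proof uses Yau's relative entropy method [7], with correctors in the spirit of Varadhan's nongradient method [8]. It has two further ingredients. One is a log-Sobolev inequality across the critical point with the uniform mode suppressed. A related inequality in Ref. [9] reaches the critical point only for large $z$. The other is a second entropy estimate, for each lattice separately, which gains the precision needed to resolve the cubic term.

## II. Model

Each vertex $x$ of a $z$-regular graph carries spins $\sigma^a_x=\pm1$, where $a=1,\dots,p$ labels the lattice. With $S_x^a=\sum_{y\sim x}\sigma_y^a$, a spin flips at rate $(1-\sigma_x^aT_x^a)/2$, where

$$T_x^a=\tanh\Big(J_aS^a_x+\sum_{b\ne a}K_{ab}\sigma_x^b\Big).\tag{1}$$

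For $p=2$ this is the model of Ref. [1] with $\tau=1$.

The graph is either the infinite tree (the Bethe lattice) with root $o$, or a graph $G_n$ on $n$ vertices from a sequence with two properties:

- For each $k$, it has $o(n)$ cycles of length at most $k$.
- Its adjacency matrix $A$ has norm at most $z-\gamma$ on vectors orthogonal to the constant vector $\mathbf 1$, for a fixed $\gamma>0$.

Random regular graphs have both properties with probability tending to one [10].

### A. Order parameters and Bethe states

On the tree, the global order is $m^a(t)=\mathbb E\,\sigma_o^a(t)$. The local order is $q^a(t)=\mathbb E\,\sigma_o^a(t)\sigma_y^a(t)$ with $y\sim o$. The Ising critical coupling satisfies $\tanh J_c=\theta_c\equiv1/(z-1)$.

Put $g(u)=\operatorname{artanh}(\tanh J\tanh u)$. For $|m|<1$, define $u$ and $h_J(m)$ by

$$m=\tanh(u+g(u)),\qquad h_J(m)=u-(z-1)g(u).\tag{2}$$

The *Bethe state* $\mu_{J,m}$ is the Markov chain on the tree with edge law proportional to $e^{J\sigma\sigma'+u\sigma+u\sigma'}$. It is an Ising Gibbs state with coupling $J$, field $h_J(m)$ and magnetization $m$. We write $\mu_c=\mu_{J_c,0}$. Expanding (2) gives

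$$h_J(m)=-(z-2)(J-J_c)m+c_3m^3+O\big(|m|(|J-J_c|+m^2)^2\big),\qquad c_3=\frac{(z-1)(z-2)}{3z^2}.\tag{3}$$

We use two initial conditions: all spins up, or a *prepared start* $\bigotimes_a\mu_{J_a,m^a(0)}$.

### B. The kinetic coefficient

An *observable* is a function $\phi$ of finitely many spins of one lattice that is invariant under the automorphisms fixing $o$. Let $\phi_x$ be its copy centered at $x$, and let $\partial_x\phi=(\phi|_{\sigma_x=1}-\phi|_{\sigma_x=-1})/2$. The generator of a single lattice in a field $h$ is

$$L_{J,h}\phi=\sum_x[\tanh(JS_x+h)-\sigma_x]\,\partial_x\phi,\qquad L\equiv L_{J_c,0}.$$

With $D\phi=\sum_x\partial_o\phi_x$ and $\chi=\operatorname{sech}^2(J_cS_o)$, define

$$\langle\phi,\psi\rangle=\mu_c[\chi\,D\phi\,D\psi],\qquad \Gamma=\inf_\psi\|\sigma_o+L\psi\|^2.\tag{4}$$

Here $\|\phi\|^2=\langle\phi,\phi\rangle$, and the infimum is over observables. The number $\Gamma$ depends only on $z$. It is positive by Appendix C.

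### C. Evolution equation beyond the pair approximation

Fix a real $p\times p$ matrix $\Lambda$ and set

$$(z-2)(J_a-J_c)=\varepsilon^2\Lambda_{aa},\qquad K_{ab}=\varepsilon^2\Lambda_{ab},\qquad \mathbf X=\frac{\sqrt{c_3}}{\varepsilon}\,\mathbf m,\qquad s=\Gamma\varepsilon^2t.\tag{5}$$

Let $\Phi_s$ be the flow of

$$\frac{d\mathbf X}{ds}=\Lambda\mathbf X-\mathbf X^3,\tag{6}$$

where the cube is taken componentwise.

**Theorem 1.** *Fix $z\ge3$ and $\Lambda$. There is $R_1<\infty$ such that the following holds for any $s_1,\eta>0$ and all sufficiently small $\varepsilon$.*

*(a) On the tree with all spins initially up, there is $s_*$ with $|\mathbf X(s_*)|\ge1$ such that, for every $s\ge s_*$,*

$$|\mathbf X(s)|\le R_1,\qquad \max_{0\le s'\le s_1}|\mathbf X(s+s')-\Phi_{s'}\mathbf X(s)|\le\eta.\tag{7}$$

*(b) For a prepared start with fixed $\mathbf X(0)$, (7) holds for every $s\ge0$, with $R_1$ depending also on $\mathbf X(0)$. If $\mathbf X(0)=0$, then $\mathbf m\equiv0$ and $q^a(t)=\tanh J_a+O(\varepsilon^4)$ uniformly in $t$.*

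*(c) On $G_n$ with $n$ large, (a) holds for the empirical magnetizations and all $s_*\le s\le e^{cn}$, with probability at least $1-e^{-cn}$. The constant $c>0$ does not depend on $n$.*

The proof is in Appendices A–E. Since $\varepsilon$ is fixed while $s$ is unbounded, any attractor of (6) confines the magnetizations forever.

## III. The Hopf bifurcation and its frequency

We now take two lattices $a,b$ with $J_a=J_b=J$ and $K_{ab}=-K_{ba}=K=\varepsilon^2$. For $\mathbf X=(X,Y)$, Eq. (6) reads

$$X'=rX-X^3+Y,\qquad Y'=rY-Y^3-X,\qquad r=\frac{(z-2)(J-J_c)}{K}.\tag{8}$$

Up to rescaling, this planar system is also the weak-coupling limit of mean-field theory, whose bifurcations were analyzed in Ref. [2]. We derive the global properties that we need.

Let $q_s$ be the local order of the disordered solution in Theorem 1(b), which is determined up to $O(K^2)$. Expanding $\tanh J$ gives

$$q_s-\frac1{z-1}=\frac{z}{(z-1)^2}\,rK+O(K^2).\tag{9}$$

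Thus $r$ measures the excess of local order in units of $K$.

**Theorem 2.** *Fix $z\ge3$, $r$ and $\eta>0$. Start with all spins up on the tree, and let $K$ be sufficiently small.*

*(a) If $r\le0$, then $\limsup_{s\to\infty}|\mathbf X(s)|\le\eta$.*

*(b) If $0<r<2\sqrt2$, then (8) has a unique periodic orbit. It encircles the origin, with some period $\mathcal T(r)$. From some time on, $\mathbf X$ stays within $\eta$ of this orbit and winds around it forever. Each turn takes a physical time within $\eta/(\Gamma K)$ of $\mathcal T(r)/(\Gamma K)$. On $G_n$ this lasts until time $e^{cn}$ with probability at least $1-e^{-cn}$.*

*Proof.* In polar coordinates,

$$(\ln\rho)'=r-\tfrac14\rho^2(3+\cos4\vartheta),\qquad \vartheta'=-1+\tfrac14\rho^2\sin4\vartheta.\tag{10}$$

For $r\le0$, the origin attracts bounded sets uniformly. For $r>0$, every nonzero orbit approaches the annulus $r\le\rho^2\le2r$. A nonzero equilibrium requires $r\sin4\vartheta=3+\cos4\vartheta$, which is impossible when $r^2<8$. The Poincaré–Bendixson theorem then gives a periodic orbit around the origin.

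In the coordinates $(\ln\rho,\vartheta)$, the divergence is $-\rho^2(3-\cos4\vartheta)/2<0$. The periodic orbit is therefore unique and stable, and it attracts compact subsets of the punctured plane uniformly.

Take a disc in case (a), or an annulus in case (b), that contains $\{1\le\rho\le R_1\}$ and a neighborhood of the attractor. Choose $s_0$ so that the flow maps this set close to the attractor at all times beyond $s_0$. Applying (7) with $s_1=2s_0$ at the times $s_*+js_0$ keeps $\mathbf X$ close to the attractor, by induction on $j$. Applying (7) over two periods gives the duration of each turn. ∎

The onset is therefore at $q_s=1/(z-1)+o(K)$, in agreement with Ref. [1].

The frequency does not agree. By (10), $\mathcal T(r)\to2\pi$ as $r\downarrow0$, so the onset frequency is $\Gamma K$ to leading order. The imaginary part $M_2$ of the BG eigenvalue in Ref. [1] is instead $\Gamma_{\rm BG}K+o(K)$, with

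$$\Gamma_{\rm BG}=\mu_c[\chi]=\|\sigma_o\|^2.$$

The pair approximation thus amounts to the trial function $\psi=0$ in (4).

To see that this choice is never optimal, write

$$DL\sigma_o=\sum_{x\sim o}w_x-1,\qquad w_x=\partial_o\tanh(J_cS_x).$$

Under $\mu_c$, the products $\sigma_x\sigma_y$ on different edges are independent. The variable $w_x$ depends only on the products on the other $z-1$ edges at $x$, and $\chi$ only on those at $o$. Hence

$$\langle\sigma_o,L\sigma_o\rangle=\Gamma_{\rm BG}(z\mathbb Ew-1),\qquad \|L\sigma_o\|^2=\Gamma_{\rm BG}\big[z\operatorname{Var}w+(z\mathbb Ew-1)^2\big].$$

If $\Gamma=\Gamma_{\rm BG}$, then $\sigma_o$ is orthogonal to $L^2\sigma_o$. Since $L$ is symmetric (Appendix C), this forces $\|L\sigma_o\|=0$. But $\operatorname{Var}w>0$ for $z\ge3$, so

$$0<\Gamma<\Gamma_{\rm BG}\qquad\text{for every }z\ge3.\tag{11}$$

Optimizing over $\psi\propto\sigma_o$ gives $\Gamma/\Gamma_{\rm BG}\le z\operatorname{Var}w/[z\operatorname{Var}w+(z\mathbb Ew-1)^2]$. The two smallest cases are:

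| $z$ | values of $w$ | probabilities | $\Gamma_{\rm BG}$ | upper bound on $\Gamma/\Gamma_{\rm BG}$ |
|---|---|---|---|---|
| 3 | $1/2,\ 3/14$ | $3/8,\ 5/8$ | $27/56$ | $45/46$ |
| 4 | $3/10,\ 12/85$ | $2/3,\ 1/3$ | $56/85$ | $162/163$ |

The BG dynamics is therefore not exact on the Bethe lattice, even at leading order in $K$.

## IV. The SNIPER bifurcation and the ordered regime

**Theorem 3.** *As $r\uparrow2\sqrt2$, the period $\mathcal T(r)$ diverges. For $r>2\sqrt2$ there is $c>0$ such that, for small $K$ and all spins initially up on the tree, both magnetizations eventually keep fixed signs and exceed $c\sqrt K$ in modulus.*

*Proof.* At $r_*=2\sqrt2$, Eq. (8) has an equilibrium in the first quadrant with

$$X_*^2=\frac{3+\sqrt3}{\sqrt2},\qquad Y_*^2=\frac{3-\sqrt3}{\sqrt2}.$$

Put $k=(3\sqrt3-5)/\sqrt2$, so that $r_*-3Y_*^2=k$ and $r_*-3X_*^2=-1/k$. Let $c_*=Y_*-kX_*\in(0,1)$, and consider the wedge

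$$\mathcal W=\{X\ge0,\ Y-kX\ge c_*\}.$$

On its vertical side, $X'=Y>0$. On its other side, with $\xi=X-X_*\ge-X_*$,

$$(Y-kX)'=(r-r_*)c_*+k\xi^2\big[3(X_*-kY_*)+(1-k^2)\xi\big].$$

The bracket is at least $2X_*-3kY_*>0$. Thus $\mathcal W$ is forward invariant for $r\ge r_*$, and the flow points strictly inward for $r>r_*$.

If $\mathcal T$ stayed bounded along a sequence $r\uparrow r_*$, a limit of the periodic orbits would encircle the origin at $r_*$. This contradicts the invariance of $\mathcal W$.

Now let $r>r_*$. By (7) and (10), $\mathbf X$ eventually stays in $1\le\rho\le R_1$. In this annulus, $\mathcal W$ and its rotations by right angles cover the coordinate axes. For times in $[1,2]$, the flow maps a small neighborhood of each truncated wedge into a compact subset of the interior of that wedge. By (7), either $\mathbf X$ keeps a fixed distance from the axes, or it is trapped in such a compact subset forever. ∎

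Combining Theorems 2 and 3 with (9) gives the oscillatory window, with both ends correct up to $o(K)$:

$$0<q_s-\frac1{z-1}<\frac{2\sqrt2\,z}{(z-1)^2}K,\qquad\text{that is,}\qquad J_c<J<J_c+\frac{2\sqrt2}{z-2}K.\tag{12}$$

For $z=4$ and $K=0.01$, the upper end is $J\approx0.3607$. The BG continuation in Ref. [1] places it near $0.3599$.

## V. Concluding remarks

The nonreciprocal Ising model sustains macroscopic oscillations on every Bethe lattice with $z\ge3$. At weak coupling, the excess of local order over $1/(z-1)$ determines both where they begin and where they end. Their time scale involves correlations beyond pairs, through (4). Theorem 1 also covers unequal couplings and any number of lattices.

The results have limits. They require small $K$, with no explicit threshold, and do not decide whether $q_{\rm crit}=1/(z-1)$ receives corrections of order $K^2$. They give perpetual rotation near a cycle, but not exact periodicity of the law. Below the onset, they bound the magnetization by $o(\sqrt K)$ without showing that it vanishes. The proof uses expansion and does not apply to the square lattice.

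## Appendix A: Covariance of the nonuniform modes

Throughout the appendices, $c$ and $C$ are positive constants that may change from line to line and do not depend on $n$.

Let $E'$ be a subset of the edges $E$ of $G_n$. Let $\pi'_{\mathbf f}$ be the Ising measure with coupling $J'\in(0,J_c)$ on $E'$ and arbitrary fields $\mathbf f\in\mathbb R^n$. Put $\theta'=\tanh J'$ and $\lambda=(z-1)\theta'<1$.

The FKG inequality makes all covariances nonnegative. By Ref. [11, Corollary 1.3], they are at most their zero-field values. Fisher's bound [12] on those values gives

$$0\le\operatorname{Cov}_{\mathbf f}(\sigma_x,\sigma_y)\le\sum_{\text{self-avoiding paths }x\to y}\theta'^{\,\text{length}}.\tag{A1}$$

**Lemma 1.** *There is $C_1=C_1(z,\gamma)$, independent of $J'$, with the following property. If the girth of $E'$ exceeds some $k_0(J')$, then $v^{\mathsf T}\operatorname{Cov}_{\mathbf f}v\le C_1|v|^2$ for all $\mathbf f$ and all $v\perp\mathbf 1$.*

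*Proof.* The cavity recursion on $E'$ is a contraction with factor $\lambda$ in the maximum norm. Its fixed point gives magnetizations $m_x$ and edge correlation coefficients $\tau_e$. Set $\tau_e=0$ on $E\setminus E'$.

If $\alpha,\beta$ are the hyperbolic tangents of the two cavity fields on $e=xy\in E'$, the two-spin law gives

$$\tau_e^2=\theta'^2\,\frac{1-\alpha^2}{1-\theta'^2\alpha^2}\,\frac{1-\beta^2}{1-\theta'^2\beta^2},\qquad |m_x|\le|\alpha|+|\beta|.$$

Since $\theta'\le1/2$, it follows that

$$0\le\tau_e\le\theta',\qquad \theta_c-\tau_e\ge c\max(m_x^2,m_y^2).\tag{A2}$$

Let $N_{xy}$ be the sum of $\prod\tau_e$ over nonbacktracking walks from $x$ to $y$, and let $\Sigma=\operatorname{diag}\sqrt{1-m_x^2}$. We claim that, for large girth,

$$\|\operatorname{Cov}_{\mathbf f}-\Sigma N\Sigma\|\le1.\tag{A3}$$

Suppose balls of radius $j+k$ in $E'$ are trees. Conditioning on the exterior and using the contraction shows that the law of a ball of radius $j$ is within $C_j\lambda^k$ of its fixed-point law. That law is a two-state Markov chain, whose correlation coefficients multiply along paths. Entries at distance at most $j$ therefore agree with the shortest-path term of $\Sigma N\Sigma$, up to $C_j\lambda^k$. By (A1) and (A2), all remaining terms have row sums $O(\lambda^j/(1-\lambda))$. Choosing $j$ and then $k$ proves (A3).

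Next we invert $N$, using the weighted Ihara identity [13]. Fix an endpoint $y'$, and let $n_{xy}$ be the weight of the walks from $x$ to $y'$ whose first step is $xy$. Then

$$N_{xy'}=\delta_{xy'}+\sum_{y\sim x}n_{xy},\qquad n_{xy}=\tau_e(N_{yy'}-n_{yx}).$$

Hence $n_{xy}=(\tau_eN_{yy'}-\tau_e^2N_{xy'})/(1-\tau_e^2)$. It follows that $N=\mathsf H^{-1}$, where

$$u^{\mathsf T}\mathsf Hu=\frac12\sum_{xy\in E}\Big[\Big(\frac1z-\frac{\tau_e}{1+\tau_e}\Big)(u_x+u_y)^2+\Big(\frac1z+\frac{\tau_e}{1-\tau_e}\Big)(u_x-u_y)^2\Big].$$

Now $1/z=\theta_c/(1+\theta_c)$, so $\mathsf H$ is positive definite. With $\bar u$ the mean of $u$, the bound (A2) and the spectral gap give

$$u^{\mathsf T}\mathsf Hu\ge c\Big(|u-\bar u\mathbf 1|^2+\sum_xm_x^2u_x^2\Big).$$

For $v\perp\mathbf1$, write $v^{\mathsf T}\Sigma u=v^{\mathsf T}[u-\bar u\mathbf1-(I-\Sigma)u]$. Since $1-\Sigma_{xx}\le|m_x|$, this is at most $C|v|(u^{\mathsf T}\mathsf Hu)^{1/2}$. Taking $u=N\Sigma v$ gives $v^{\mathsf T}\Sigma N\Sigma v\le C|v|^2$. Together with (A3), this proves the lemma. ∎

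## Appendix B: Reference measures

Fix $d_0=\min\{J_c/2,\,1/(8zC_1)\}$ and $J'=J_c-d_0$. Obtain $E'$ by deleting one edge from each cycle of length at most $k_0(J')$, which removes $o(n)$ edges. For $|J-J_c|\le d_0$, put

$$W=(J-J')\Big(A+zI-\frac{2z}{n}\mathbf1\mathbf1^{\mathsf T}\Big),\qquad \pi_m(\sigma)\propto\pi'_{f\mathbf1}(\sigma)\,e^{\sigma^{\mathsf T}W\sigma/2}.$$

The field $f=f_n(m)$ is chosen so that $\bar\sigma=n^{-1}\sum_x\sigma_x$ has mean $m$. It is smooth in $m$, and bounded uniformly in $n$ for $|m|\le1/2$, which we assume from now on.

Apart from the deleted edges, $\pi_m$ is the Ising measure at coupling $J$ with an extra factor $e^{-\kappa n\bar\sigma^2/2}$, where $\kappa=2z(J-J')$. We have $W\mathbf1=0$ and $0\le W\le1/(2C_1)$. By Lemma 1,

$$W^{1/2}\operatorname{Cov}_{\mathbf f}W^{1/2}\le\tfrac12\qquad\text{for all }\mathbf f.\tag{B1}$$

### 1. Log-Sobolev inequality

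Write $\operatorname{Ent}_\pi F=\pi[F\ln F]-\pi[F]\ln\pi[F]$, and let $\mathcal H(Q|\pi)$ denote relative entropy.

**Lemma 2.** *For $F\ge0$, $\operatorname{Ent}_{\pi_m}F\le C\sum_x\pi_m[(\partial_x\sqrt F)^2]$.*

*Proof.* By Ref. [14, Theorem 1.1], a ferromagnetic Ising measure with arbitrary fields satisfies this inequality, with a constant controlled by the norm of its coupling matrix and its zero-field susceptibility. By (A1), this applies uniformly to all $\pi'_{\mathbf f}$.

We now follow the two-scale argument of Ref. [15]. A Gaussian integral writes $\pi_m$ as a mixture of the measures $\pi'_\xi\equiv\pi'_{f\mathbf1+W^{1/2}\xi}$. The density of $\xi$ is proportional to $e^{-|\xi|^2/2}$ times the partition function of $\pi'_\xi$. By (B1), its negative logarithm has Hessian at least $1/2$. For $U(\xi)=\pi'_\xi[F]$, the Bakry–Émery criterion [16] gives

$$\operatorname{Ent}_\xi U\le\mathbb E_\xi\big[U\,|\nabla\ln U|^2\big].$$

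With $Q_\xi=F\pi'_\xi/U$, we have $\nabla\ln U=W^{1/2}(Q_\xi[\sigma]-\pi'_\xi[\sigma])$. Since (B1) holds in every field, the centered logarithmic Laplace transform of $W^{1/2}\sigma$ at $v$ is at most $|v|^2/4$. The entropy inequality $Q[G]\le\mathcal H(Q|\pi)+\ln\pi[e^G]$ then gives $|\nabla\ln U|^2\le\mathcal H(Q_\xi|\pi'_\xi)$. Therefore

$$\operatorname{Ent}_{\pi_m}F=\mathbb E_\xi\operatorname{Ent}_{\pi'_\xi}F+\operatorname{Ent}_\xi U\le2\,\mathbb E_\xi\operatorname{Ent}_{\pi'_\xi}F.$$

Apply the inequality for $\pi'_\xi$ and average over $\xi$. ∎

### 2. Entropy controls observables

Let $\pi^\beta\propto e^{\beta G}\pi_m$ and $|\partial G|^2=\sum_x(\partial_xG)^2$. One flip changes $\pi_m$ by a bounded factor, so Lemma 2 gives

$$\beta^2\frac{d}{d\beta}\Big(\frac1\beta\ln\pi_m[e^{\beta G}]\Big)=\mathcal H(\pi^\beta|\pi_m)\le C\beta^2\,\pi^\beta[|\partial G|^2].\tag{B2}$$

Integrating (Herbst's argument [16]) and using the entropy inequality, we find for every law $Q$

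$$|Q[G]-\pi_m[G]|^2\le C\,\mathcal H(Q|\pi_m)\max_\sigma|\partial G|^2.\tag{B3}$$

We also need the maximum replaced by a mean. For an observable $\phi$, let $\bar\phi=n^{-1}\sum_x\phi_x$, omitting the $o(n)$ vertices whose relevant neighborhood is not a tree. Take $G=n\bar\phi$, and any $\zeta>0$ with $n\zeta^2\ge\pi_m[|\partial G|^2]$.

By (B2), $\mathcal H(\pi^\beta|\pi_m)\le C_\phi\beta^2n$. Applying (B3) to the function $|\partial G|^2$ gives $\pi^\beta[|\partial G|^2]\le n(\zeta^2+C_\phi|\beta|)$. Insert this in (B2), integrate, and use the entropy inequality with $\beta=\pm\sqrt H/\zeta$, where $H=\mathcal H(Q|\pi_m)/n$. The result is

$$|Q[\bar\phi]-\pi_m[\bar\phi]|\le C\zeta\sqrt H+C_\phi\,\zeta^{-2}H.\tag{B4}$$

The first constant does not depend on $\phi$.

### 3. Local limit

**Lemma 3.** *For $(J,m)$ in a fixed neighborhood of $(J_c,0)$, we have $f_n(m)-\kappa m\to h_J(m)$. For each fixed radius, the total variation distance between the laws of a ball under $\pi_m$ and under $\mu_{J,m}$ tends to zero on average over its center. Both limits are uniform in $m$.*

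*Proof.* It suffices to identify the limits along sequences with $m_n\to m$ and $f_n(m_n)-\kappa m_n\to h$.

Lemma 2 implies a Poincaré inequality, so spatial averages of bounded local functions have variance $O(1/n)$. In particular, $\bar\sigma\to m$ in probability. On all but $o(n)$ balls, the conditional law given the exterior therefore approaches the Ising law with parameters $(J,h)$. That law is computed by the recursion

$$u^{k+1}_{x\to y}=h+\sum_{y'\sim x,\ y'\ne y}g(u^k_{y'\to x}),\qquad u^0_{x\to y}=\sigma_x\cdot\infty.\tag{B5}$$

Averaging the conditional mean of $\sigma_x$ gives, for each $k$,

$$\frac1n\sum_x\pi_{m_n}\Big[\tanh\Big(h+\sum_{y\sim x}g(u^k_{y\to x})\Big)\Big]\to m.\tag{B6}$$

By monotonicity, the messages lie between two sequences that converge to the extreme solutions $u_\pm$ of $u=h+(z-1)g(u)$. By (B6), $m$ lies between the values $\tanh(u_\pm+g(u_\pm))$. At $J_c$ the solution is unique for every $h$. Compactness then shows that $u_\pm\to0$ as $(J,m)\to(J_c,0)$. By shrinking the neighborhood, we may assume that all messages with large $k$ lie in an interval on which $(z-1)g(u)-u$ has as small a Lipschitz constant as we wish.

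Up to this small term and a constant, (B5) is the linear map $\mathcal R\mathcal S$. Here $\mathcal S$ reverses directed edges, $\mathcal R=\Pi-\theta_c(1-\Pi)$, and $\Pi$ averages over edges with the same tail. On mean-zero functions, $\|\Pi\mathcal S\Pi\|\le1-\gamma/z$. Hence a unit vector $v$ and its image $\mathcal Sv$ cannot both be close to the range of $\Pi$. It follows that $\|\mathcal R\mathcal S\mathcal R\|\le1-c(z,\gamma)$ on mean-zero functions.

Two steps of (B5) therefore contract the variance of $u^k$ over directed edges. This variance tends to zero as $k\to\infty$, uniformly in $\sigma$ and $n$.

The edge average of $u^k$ concentrates as $n\to\infty$, around a number $b_k$ along a subsequence. By (B6), $b_k$ converges to the solution $u$ of $m=\tanh(h+zg(u))$. By (B5), $u=h+(z-1)g(u)$. These are the relations (2). The conditional laws of balls thus converge to those of $\mu_{J,m}$, and averaging over the exterior completes the proof. ∎

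## Appendix C: The slow observable

Let $\ell(\phi)=\partial_m\mu_{J_c,m}[\phi]\big|_{m=0}$.

**Lemma 4.** *We have $\Gamma>0$. For every $\zeta>0$ there is an observable $\phi$ with*

$$\|L\phi\|\le\zeta,\qquad|\ell(\phi)-1|\le\zeta,\qquad|\langle\sigma_o,\phi\rangle-\Gamma|\le\zeta.$$

*Proof.* Any two vertices of the tree are exchanged by an automorphism. Together with reversibility, this gives

$$\langle\phi,\psi\rangle=-\sum_x\mu_c[\psi_x\,L\phi],$$

a sum with finitely many nonzero terms. Hence $\langle\phi,L\psi\rangle=-\sum_x\mu_c[(L\psi)_xL\phi]$ is symmetric in $\phi$ and $\psi$. So $L$ defines a symmetric operator on the Hilbert space obtained from (4) by removing null vectors and completing.

Expand $\phi$ in spin monomials, and let $|\phi|_1$ be the sum of the absolute values of its coefficients. Then $|L\phi|_1$ and $\|\phi\|$ are at most $C\deg(\phi)|\phi|_1$, and $\deg(L\phi)\le\deg(\phi)+z$. Thus $\|L^k\phi\|\le C_\phi^{k+1}k!$, so every observable is an analytic vector. By Nelson's theorem [17], $L$ is essentially self-adjoint on observables.

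Let $\phi_*$ be the projection of $\sigma_o$ onto the kernel of the closure of $L$. This kernel is the orthogonal complement of the range of $L$, so

$$\Gamma=\|\phi_*\|^2=\langle\sigma_o,\phi_*\rangle.$$

Since observables form a core, there are observables $\phi^{(k)}\to\phi_*$ with $L\phi^{(k)}\to0$.

It remains to show that $\ell$ is continuous and that $\ell(\phi_*)=1$. At $J_c$, Jensen's inequality and Lemma 3 give

$$\mathcal H(\pi_m|\pi_0)/n\le mf_n(m)\le Cm^2+o_n(1).$$

Apply (B4), let $n\to\infty$, and then let $m\to0$. This yields $|\ell(\phi)|\le C\|\phi\|$.

Finally, differentiate $\mu_{J_c,m}[L_{J_c,h_{J_c}(m)}\psi]=0$ at $m=0$. Since $h'_{J_c}(0)=0$, we get $\ell(L\psi)=0$. Therefore $\ell(\phi_*)=\ell(\sigma_o)=1$, and in particular $\phi_*\ne0$. ∎

## Appendix D: Derivation of Eq. (6) on one time window

Write $\mathbf M=\sqrt{c_3}\,\mathbf m$. Let $\mathsf K$ have diagonal entries $(z-2)(J_a-J_c)$ and off-diagonal entries $K_{ab}$. On $G_n$ we put $m^a=\mathbb E\bar\sigma^a$, and a prepared start means $\bigotimes_a\pi_{m^a(0)}$, with each factor taken at coupling $J_a$.

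**Lemma 5.** *Given $R,s_1,\eta>0$, there is $\delta_0>0$ such that the following holds whenever $\delta\le\delta_0$ and $\|\mathsf K\|\le R\delta^2$. Suppose $t\ge1/\delta$ and $|\mathbf M|\le R\delta$ on $[t-1/\delta,t]$. Then, for a time $s_1/(\Gamma\delta^2)$ after $t$, $\mathbf M$ stays within $\eta\delta$ of the solution of*

$$\dot{\mathbf M}=\Gamma(\mathsf K\mathbf M-\mathbf M^3)\tag{D1}$$

*through $\mathbf M(t)$. For a prepared start, $t<1/\delta$ is also allowed, with the hypothesis imposed on $[0,t]$.*

*This holds on the tree. It also holds on $G_n$ for large $n$, uniformly over deterministic initial configurations and over $t$ in any bounded interval.*

*Proof.* We work on $G_n$, with couplings and time horizon fixed as $n\to\infty$. The tree statement then follows from Lemma 3 and the finite speed of propagation [18]. Errors $o_n(1)$ are omitted below. Constants may depend on $p$, $R$ and $s_1$, but not on $\delta$ or $t$.

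The solution of (D1) stays in the ball of radius $R'\delta$, where $R'=\max(R,\sqrt{pR})$. We may assume $\eta<1$. It then suffices to argue up to the first time at which $|\mathbf M|=(R'+1)\delta$. Until then, (3) shows that

$$h^a=h_{J_a}(m^a),\qquad \mathcal F^a=\sum_{b\ne a}K_{ab}m^b-h^a$$

are both $O(\delta^3)$.

*Step 1: concentration.* Under the basic coupling, changing one spin changes the expected total magnetization a time $t'$ later by at most $Ce^{Ct'}$. The Doob martingale of $\bar\sigma^a(t')$ thus has jumps $O(1/n)$ at total rate $O(n)$. For a deterministic start and fixed $t_1,\eta'>0$, Bernstein's inequality on a fine time grid gives

$$\mathbb P\Big(\max_{t'\le t_1}|\bar\sigma^a(t')-m^a(t')|>\eta'\Big)\le e^{-c(t_1,\eta')n}.\tag{D2}$$

Between grid points we have used a Poisson bound on the number of flips. For a prepared start, the same influence bound and the Poincaré inequality give variance $O(1/n)$.

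Let $T^{*a}_x$ be the conditional mean of $\sigma_x^a$ given the other spins under $\pi_{m^a}$. By this concentration and Lemma 3, $T_x^{*a}$ equals $\tanh(J_aS_x^a+h^a)$ up to $o_n(1)$, in mean square averaged over $x$.

*Step 2: joint entropy.* Suppose a law $P=F\pi$ evolves with flip rates $(1-\sigma_xT_x)/2$. Let $\pi$ be a product of one or more reference measures, matched at each time to the mean magnetizations of $P$. The time derivative of $\ln\pi$ is a linear combination of centered magnetizations, so its mean under $P$ vanishes. Using $\ln y\le2(\sqrt y-1)$, we obtain

$$\frac{d}{dt}\mathcal H(P|\pi)\le\sum_x\Big(-2\pi\big[(1-T_x^{*2})(\partial_x\sqrt F)^2\big]+2\pi\big[(T_x-T_x^*)\sqrt F\,\partial_x\sqrt F\big]\Big),$$

where the sum runs over all spins. Young's inequality and Lemma 2, which tensorizes, give

$$\frac{d}{dt}\mathcal H(P|\pi)\le-c\,\mathcal H(P|\pi)+C\sum_x\mathbb E(T_x-T_x^*)^2.\tag{D3}$$

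Let $H$ be the relative entropy per vertex of the joint law of all lattices. Here $T-T^*=O(\delta^2)$, so

$$\dot H\le-cH+C\delta^4.\tag{D4}$$

This controls observables only to order $\delta^2$, whereas the drift has order $\delta^3$.

*Step 3: entropy of one lattice.* Let $b\ne a$. Apply (B3), with $G$ linear, to the conditional law of $\sigma^b$ given $\sigma^a$. The chain rule for entropy and Lemma 3 give

$$\frac1n\sum_x\mathbb E\big(\mathbb E[\sigma_x^b\mid\sigma^a]-m^b\big)^2\le CH.\tag{D5}$$

The marginal law of $\sigma^a$ solves a master equation with $T_x^a$ replaced by $\mathbb E[T_x^a\mid\sigma^a]$. Expanding (1) in the cross-couplings and using (D5),

$$\mathbb E[T_x^a\mid\sigma^a]=\tanh(J_aS_x^a+h^a)+\chi_x\mathcal F^a+e_x,\qquad \frac1n\sum_x\mathbb Ee_x^2\le C(\delta^8+\delta^4H).\tag{D6}$$

Let $H^a$ be the relative entropy per vertex of this marginal. By (D3),

$$\dot H^a\le-cH^a+C\big[(\mathcal F^a)^2+\delta^8+\delta^4H\big].\tag{D7}$$

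Both entropies are at most $C$ at time $t-1/\delta$, because $\pi\ge e^{-Cn}$. For a prepared start they vanish at time zero. Hence, from time $t$ on,

$$H\le C\delta^4,\qquad H^a\le C\delta^6.\tag{D8}$$

*Step 4: the drift.* Take $\phi$ from Lemma 4, evaluated on lattice $a$. By (D6) and (D8),

$$\frac{d}{dt}\mathbb E\bar\phi=\mathbb E\,\overline{L_{J_a,h^a}\phi}+\mathcal F^a\,\mathbb E\,\overline{\chi D\phi}+O_\phi(\delta^4).\tag{D9}$$

The observable $L_{J_a,h^a}\phi$ has mean zero under $\mu_{J_a,m^a}$. It equals $L\phi$ plus an observable of fixed range and size $O_\phi(\delta^2)$. We apply (B4) to the first part and (B3) to the second. For small $\delta$, Lemma 3 and $\|L\phi\|\le\zeta$ allow the parameter $C\zeta$ in (B4). This gives

$$\big|\mathbb E\,\overline{L_{J_a,h^a}\phi}\big|\le C\zeta\delta^3+C_{\phi,\zeta}\,\delta^5.$$

By (B3), (D8) and the smoothness of Bethe expectations in $(J,m)$,

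$$\mathbb E\,\overline{\chi D\phi}=\langle\sigma_o,\phi\rangle+O_\phi(\delta),\qquad \mathbb E\bar\phi=\mu_{J_a,0}[\phi]+\ell(\phi)m^a+O_\phi(\delta^2).$$

Integrating (D9) over a time of at most $s_1/(\Gamma\delta^2)$ now yields

$$\Big|m^a(t')-m^a(t)-\Gamma\int_t^{t'}\mathcal F^a\Big|\le C\zeta\delta+C_{\phi,\zeta}\,\delta^2.$$

By (3), $\sqrt{c_3}\,\mathcal F^a=(\mathsf K\mathbf M-\mathbf M^3)^a+O(\delta^5)$. Choose $\zeta$ small, and then $\delta_0$ small. Gronwall's inequality completes the proof. ∎

## Appendix E: Proof of Theorem 1

**Confinement.** Let $\delta$ be small, with $\delta^2\ge32p\|\mathsf K\|$. Measure solutions of (D1) in units of $\delta$, and time in units of $1/(\Gamma\delta^2)$. Their radius $\rho$ satisfies

$$-2\rho^3\le\rho'\le-\rho^3/(2p)\qquad\text{whenever }\rho\ge1/4.\tag{E1}$$

In particular, $\rho\le1/4$ after time $16p$.

Say that the scale $\delta$ is *attained* at $t\ge1/\delta$ if $|\mathbf M(t)|=\delta$ and $|\mathbf M|\le2\delta$ on $[t-1/\delta,t]$. In that case, apply Lemma 5 with $s_1=16p$ and $\eta=1/20$. It gives $|\mathbf M|\le1.05\,\delta$ throughout the next window, and $|\mathbf M|\le0.3\,\delta$ at its end. By induction over windows, $|\mathbf M|\le2\delta$ forever.

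The scale $\delta/2$ is then also attained, at the first later time with $|\mathbf M|=\delta/2$. Indeed, $\rho\le0.55$ at that time. By (E1), $\rho\le0.6$ during the preceding physical time $2/\delta$, so $|\mathbf M|\le\delta$ there.

**Part (b).** Take $\delta=C\varepsilon$, with $C$ so large that $\delta\ge|\mathbf M(0)|$ and $\delta^2\ge32p\|\mathsf K\|$. The confinement argument applies from $t=0$. Lemma 5 then holds at every time, which gives (7).

If $\mathbf m(0)=0$, spin-reversal symmetry gives $\mathbf m\equiv0$ and $\mathcal F^a\equiv0$. Then (D4) and (D7) give $H^a\le C\varepsilon^8$ at all times. The estimate for $q^a$ follows from (B3) and Lemma 3.

**Part (a).** First let $\mathsf K=0$. The lattices are then independent critical Ising models. The dynamics is monotone and the Gibbs state is unique, so $|\mathbf M(t)|$ decreases to zero [18].

The all-up state dominates the prepared start with equal positive magnetizations and $|\mathbf M(0)|=t^{-1/2}$. Lemma 5 with $\delta=t^{-1/2}$ therefore gives $|\mathbf M(t)|\ge ct^{-1/2}$ for large $t$.

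Let $t_k$ be the first time with $|\mathbf M|=(2/3)^k$. Then $t_k\ge c(9/4)^k$, so $t_k-t_{k-1}>2(3/2)^k$ for infinitely many $k$. Fix a large such $k$. On bounded time intervals, $\mathbf M$ depends continuously on the couplings. Hence the scale $|\mathbf M(t_k)|$ is attained for all small $\varepsilon$.

Put $R_0=2+\sqrt{32p\|\Lambda\|}$. By repeated halving, some scale $\delta\in[R_0\varepsilon,2R_0\varepsilon)$ is attained, at a time $t_*$. From then on $|\mathbf X|\le4R_0$, and Lemma 5 gives (7) with $s_*=\Gamma\varepsilon^2t_*$.

**Part (c).** Fix $\varepsilon$ and the scale $\delta$ just found. By local convergence and (D2), the empirical magnetizations on $G_n$ follow those of the tree up to $t_*$, to any fixed accuracy.

Restart the process at each integer time $j$, and consider the conditional mean of the magnetizations given the configuration at $j$. By (D2) and a union bound, with probability at least $1-e^{-cn}$ the empirical magnetizations follow all these conditional means on windows of any fixed length, for exponentially many $j$.

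For a given $t\ge t_*$, apply Lemma 5 to the conditional mean started at $j=\lfloor t-1/\delta\rfloor$. The lemma is uniform over initial configurations, so it transfers to the empirical magnetizations, with an arbitrarily small additional error. The confinement argument and (7) then hold up to time $e^{cn}$, after decreasing $c$ if necessary. ∎

## References

[1] K. Blom, U. Thiele, and A. Godec, *Local order controls the onset of oscillations in the nonreciprocal Ising model*, arXiv:2407.20312.

[2] Y. Avni, M. Fruchart, D. Martin, D. Seara, and V. Vitelli, *Dynamical phase transitions in the nonreciprocal Ising model*, arXiv:2409.07481.

[3] F. Collet, M. Formentin, and D. Tovazzi, Phys. Rev. E **94**, 042139 (2016).

[4] Z. Liu, X. Wu, and L. Xiao, *Local pair correlations and network geometry govern collective oscillations in nonreciprocal Ising networks*, arXiv:2609.13996.

[5] F. Rippa, J. A. Garofalo, and E. Lippiello, *From equilibrium criticality to universal collective phases through nonreciprocal coupling of ordered systems*, arXiv:2610.04450.

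[6] G. Semerjian and M. Weigt, *Approximation schemes for the dynamics of diluted spin models: the Ising ferromagnet on a Bethe lattice*, arXiv:cond-mat/0402451.

[7] H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).

[8] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, 1999), Chap. 7.

[9] R. Bauerschmidt, T. Bodineau, and B. Dagallier, *Kawasaki dynamics beyond the uniqueness threshold*, arXiv:2310.04609.

[10] J. Friedman, Mem. Amer. Math. Soc. **195**, no. 910 (2008).

[11] J. Ding, J. Song, and R. Sun, Probab. Theory Relat. Fields **186**, 477 (2023).

[12] M. E. Fisher, Phys. Rev. **162**, 480 (1967).

[13] Y. Watanabe and K. Fukumizu, *Graph zeta function in the Bethe free energy and loopy belief propagation*, Adv. Neural Inf. Process. Syst. **22** (2009).

[14] R. Bauerschmidt and B. Dagallier, *Log-Sobolev inequality for near critical Ising models*, arXiv:2202.02301.

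[15] R. Bauerschmidt and T. Bodineau, J. Funct. Anal. **276**, 2582 (2019).

[16] D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Chap. 5.

[17] M. Reed and B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press, 1975), Theorem X.39.

[18] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).
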